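\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Short Proof of the General Framework for Graph Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em cut sparsifier} of a weighted graph is a reweighted subgraph in which
all cuts keep their weight up to a factor of $1\pm\epsilon$. Hariharan and
Panigrahi~\cite{HP10} gave a general condition under which independent
sampling of edges produces one. Their proof rests on a cut counting theorem,
which they obtain by interleaving random contraction with
connectivity-preserving splitting-off. This note contains the following.
\begin{itemize}
\item A proof of the counting theorem, with the same bound, that needs neither
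splitting-off nor a contraction algorithm. Given a family of small cuts, a
volume argument finds two endpoints of well-connected edges that few of the
cuts separate. We merge them and use induction.
\item A short derivation of the framework theorem from this count, with a
smaller sampling constant than the original.
\item As an illustration, a direct proof that sampling by edge connectivity
gives a sparsifier.
\end{itemize}
The only graph-theoretic fact that we assume is Menger's theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $V$ be a set of $n\geq 2$ vertices. We identify a {\em cut} with one of
its sides $S\subseteq V$. For an undirected multigraph or a set of edges $H$
on $V$, let $\delta_H(S)$ be the set of edges of $H$ with exactly one endpoint
in $S$. An edge of integer weight $w$ is treated as $w$ parallel copies. A
{\em skeleton} $G_\epsilon$ of a graph $G$ is a reweighted subgraph on the same
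vertices, and we write $G_\epsilon\in(1\pm\epsilon)G$ if each cut has weight in
$G_\epsilon$ between $1-\epsilon$ and $1+\epsilon$ times its weight in $G$.

Bencz\'ur and Karger~\cite{BK96} obtained such skeletons with
$O(n\log n/\epsilon^2)$ edges by sampling each edge according to its strong
connectivity. They asked whether ordinary edge connectivity could be used
instead. Hariharan and Panigrahi~\cite{HP10} and, independently, Fung and
Harvey~\cite{FH10} showed that it can, with one more factor of $\log n$; see
also the joint paper~\cite{FHHP19}. The main theorem of~\cite{HP10} is a
framework that covers both of these schemes and several others.

The difficult step in these works is a bound on the number of ways in which
small cuts can meet a set of well-connected edges.

\begin{definition}
Let $H$ be a multigraph on $V$ and let $k>0$. An edge $uv$, not necessarily in
$H$, is {\em $k$-heavy in $H$} if $|\delta_H(S)|\geq k$ for all cuts $S$ that
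separate $u$ from $v$. By Menger's theorem, this holds if and only if $H$ has
at least $k$ edge-disjoint paths from $u$ to $v$. The {\em projection} of a cut
$S$ on an edge set $F$ is $\delta_F(S)$.
\end{definition}

\begin{theorem}[\cite{HP10, FH10}]
\label{thm:count}
Let $F$ be a set of edges that are $k$-heavy in a multigraph $H$ on $n$
vertices. For every real $a\geq 1$, the cuts $S$ with $|\delta_H(S)|\leq ak$
have at most $n^{2a}$ distinct projections on $F$.
\end{theorem}

\noindent
When $F$ consists of all edges of $H$, this is Karger's bound on the number of
near-minimum cuts~\cite{Karger93}. His random contraction argument needs all
degrees to be at least $k$, which fails for general $F$. The proofs of
Theorem~\ref{thm:count} known to us~\cite{HP10, FH10, FHHP19} therefore remove
the offending vertices by splitting-off, both at the start and between
contractions. To preserve connectivity while doing so, they either invoke
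Mader's theorem~\cite{Mader78} or prove a special case of it by a parity
reduction and an uncrossing argument.

\subsection{Our Results}

\paragraph{Cut Counting without Splitting-off.}
We prove Theorem~\ref{thm:count} by reversing the order of choices in the
contraction argument. We fix the whole family of cuts first, and only then
choose two vertices to merge, which need not be adjacent. A good pair exists by
a one-paragraph volume argument (Lemma~\ref{lma:pair}). Vertices of low degree
never have to be removed, and the only operation applied to the graph is
merging, which cannot reduce connectivity.

\paragraph{The Generic Framework.}
We deduce the main theorem of~\cite{HP10}, stated as Theorem~\ref{thm:main}
below, from one tail bound and one convergent series. There is no grouping of
cuts by size and no case analysis on the size of a projection.

\paragraph{Sampling by Standard Connectivity.}
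For completeness we also recover the answer to the question of Bencz\'ur and
Karger.\footnote{We write $\lg$ for $\log_2$.}

\begin{theorem}[\cite{HP10, FH10}]
\label{thm:standard}
Let $G$ be a simple graph with positive integer weights, and let $k_e$ be the
least weight of a cut separating the endpoints of $e$. Let $\epsilon\in(0,1]$
and $\rho\geq 224(1+\lg n)\ln n/\epsilon^2$. Keep each copy of each edge $e$
independently with probability $p_e=\min(\rho/k_e,1)$, giving it weight
$1/p_e$. The resulting skeleton has at most $\rho(n-1)$ edges in expectation,
and it lies in $(1\pm\epsilon)G$ with probability at least $1-4/n$.
\end{theorem}

\noindent
This includes the value $\rho=96(3+\lg n)\ln n/(0.38\epsilon^2)$ used
in~\cite{HP10}.

\paragraph{Related Techniques.}
Closest to our counting argument is the work of Chen and Tan~\cite{CT23}. They
bound the number of near-minimum terminal cuts using the metric that a family
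of cuts induces on the terminals, together with a linear program and a minimum
spanning tree. There all pairs of terminals are well connected, whereas in
Theorem~\ref{thm:count} an endpoint of an edge of $F$ need only be well
connected to the other endpoint. Our volume argument is the familiar packing of
moats from Steiner network design~\cite{AKR95, GW95}. Packing balls to find two
points that few members of a family separate is an idea of Chazelle and
Welzl~\cite{CW89}. The recurrence we reach is Karger's~\cite{Karger93}. For
other ways of counting global cuts, see~\cite{Karger00, BCW23, CX26}.

In the sampling analysis, we charge a projection to the smallest cut inducing
it as in~\cite{FH10}, order the union bound by cut size as in~\cite{Karger99},
and add up the errors as in~\cite{HP10}.

\paragraph{Roadmap.}
Section~\ref{sec:framework} states the framework theorem.
Section~\ref{sec:proofs} contains its entire proof, including that of
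Theorem~\ref{thm:count}. Section~\ref{sec:standard} derives
Theorem~\ref{thm:standard}.

\section{The Generic Framework}
\label{sec:framework}

Let $G=(V,E)$ have positive integer weights $w_e$, and let $G_M$ be the
multigraph with $w_e$ copies of each edge $e$. Fix $\epsilon\in(0,1]$, numbers
$\alpha>0$ and $K\geq 64$, and a parameter $\lambda_e\geq 1$ for each edge. To
form $G_\epsilon$, keep each copy of $e$ independently with probability
\begin{equation*}
p_e=\min\left(\frac{K\alpha\ln n}{\lambda_e\epsilon^2},\,1\right),
\end{equation*}
and give it weight $1/p_e$ if it is kept. For $i\geq 0$, the {\em class} $F_i$
consists of all copies of the edges $e$ with $2^i\leq\lambda_e<2^{i+1}$. Let
$I$ be the set of indices of the non-empty classes.

A {\em $(\pi,\alpha)$-certificate} consists of a multigraph $G_i$ on $V$ and a
number $\pi_i>0$ for each $i\in I$, with the following two
properties.\footnote{In~\cite{HP10}, $\pi$ carries no index, but it depends on
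$i$ in several applications. That paper also requires $G_i$ to contain $F_i$
and to consist of copies of edges of $G$. We do not need these requirements.}
\begin{description}
\item[$\pi$-connectivity] For each $i\in I$, all edges of $F_i$ are
$\pi_i$-heavy in $G_i$.
\item[$\alpha$-overlap] For each cut $S$, we have
$\sum_{i\in I}\frac{2^{i-1}}{\pi_i}|\delta_{G_i}(S)|\leq\alpha|\delta_{G_M}(S)|$.
\end{description}
The first property lets us apply Theorem~\ref{thm:count} to each class, which
bounds the sampling error in $F_i$ in terms of the cuts of $G_i$. The second
lets us add these bounds.

\begin{theorem}
\label{thm:main}
If a $(\pi,\alpha)$-certificate exists, then $G_\epsilon\in(1\pm\epsilon)G$
with probability at least $1-4|I|\,n^{4-K/16}$. The expected number of edges in
$G_\epsilon$ is at most
$\frac{K\alpha\ln n}{\epsilon^2}\sum_{e\in E}\frac{w_e}{\lambda_e}$.
\end{theorem}

\noindent
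The main theorem of~\cite{HP10} takes $K=96/0.38$, assumes
$\lambda_e\leq 2^n-1$, and asserts a failure probability of at most $4/n$.
That assumption gives $|I|\leq n$, so Theorem~\ref{thm:main} yields $4/n$
already for $K=96$, and $4/n^{10}$ for $K=96/0.38$.

\section{Proofs of Main Theorems}
\label{sec:proofs}

We begin with Theorem~\ref{thm:count}. Call the endpoints of the edges in $F$
{\em terminals}.

\begin{lemma}
\label{lma:pair}
Let $F$ be a non-empty set of edges that are $k$-heavy in $H$, with $h$
terminals in all. Given any $N$ cuts, each crossed by at most $ak$ edges of
$H$, there are two distinct terminals that are separated by at most $2aN/h$ of
these cuts.
\end{lemma}

\begin{proof}
Let $D$ be the least number of the given cuts that separate two distinct
terminals. View each edge of $H$ as a line segment whose length is the number
of given cuts that it crosses. The total length of $H$ is then at most $Nak$.
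A path between distinct terminals crosses all cuts separating its ends, so its
length is at least $D$.

Each terminal $t$ has at least $k$ edge-disjoint paths to another terminal. On
each of these paths, paint with color $t$ the points that are less than $D/2$
along the path from $t$. Each color then covers length at least $kD/2$. No
point receives two colors, since the two painted pieces would contain a path of
length less than $D$ between distinct terminals. Hence $h\cdot kD/2\leq Nak$,
that is, $D\leq 2aN/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $k$ and $a$, and put $b=2a\geq 2$. For $h\geq 1$, let $N(h)$ be the largest
number of projections counted by the theorem, over all pairs $(H,F)$ with at
most $h$ terminals. A projection depends only on how the cut divides the
terminals into two sides, so $N(h)\leq 2^{h-1}$. We claim that
\begin{equation}
\label{eq:rec}
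\left(1-\frac{b}{h}\right)N(h)\leq N(h-1)\qquad\text{for } h>b.
\end{equation}
Take $(H,F)$ attaining $N(h)$. We may assume that it has exactly $h$ terminals,
since otherwise $N(h)=N(h-1)$. For each of the $N(h)$ projections, choose one
cut of size at most $ak$ that induces it. By Lemma~\ref{lma:pair}, there are
distinct terminals $u,v$ that lie on the same side of at least $(1-b/h)N(h)$ of
these cuts. Merge $u$ and $v$ in both $H$ and $F$, keeping parallel edges and
deleting loops. The cuts that do not separate $u$ from $v$ retain their sizes
and their projections. The remaining edges of $F$ are still $k$-heavy, because
merging creates no new cuts, and they have at most $h-1$ terminals. This
proves~\eqref{eq:rec}.

It remains to solve the recurrence. We show by induction on $h$ that
$N(h)\leq x^b$ whenever $x:=h+1-b\geq 2$. For $2\leq x\leq 4$ we have
$2^x\leq x^2$, and so $N(h)\leq 2^{h-1}=2^{b-2}2^x\leq x^b$. For $x>4$,
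\eqref{eq:rec} and Bernoulli's inequality give
\begin{equation*}
N(h)\leq\left(1+\frac{b}{x-1}\right)(x-1)^b
\leq\left(1+\frac{1}{x-1}\right)^b(x-1)^b=x^b.
\end{equation*}
Thus $N(n)\leq n^b$ if $n\geq b+1$. Otherwise $N(n)\leq 2^{n-1}\leq n^b$
directly.\footnote{Theorem~\ref{thm:count} follows for real edge weights too,
although we do not use this. Round the $m$ weights up to multiples of $1/M$ and
scale by $M$. Heavy edges stay heavy and $a$ grows by at most $m/(Mk)$. Now let
$M\to\infty$.}
\end{proof}

We turn to sampling. For an edge $e$ of $G_M$, let $X_e$ be its weight in
$G_\epsilon$, which is $1/p_e$ with probability $p_e$ and $0$ otherwise. For a
set $P$ of such edges, let $\Delta(P)=\sum_{e\in P}(X_e-1)$ be the sampling
error on $P$. The next lemma is the usual Bernstein calculation.

\begin{lemma}
\label{lma:tail}
Let $p>0$, and suppose that $p_e\geq\min(p,1)$ for all $e\in P$. Then, for
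every $B\geq 0$,
\begin{equation*}
\pr\left[|\Delta(P)|>\frac{\epsilon}{2}\big(|P|+B\big)\right]
\leq 2\exp(-\epsilon^2pB/4).
\end{equation*}
\end{lemma}

\begin{proof}
If $p\geq 1$, then $\Delta(P)=0$. Otherwise $X_e-1$ has mean zero, and both its
absolute value and its variance are at most $1/p$. Put $t=\epsilon p/2$. Since
$\exp(y)\leq 1+y+y^2$ for $|y|\leq 1$,
\begin{equation*}
\ex\left[\exp(\pm t(X_e-1))\right]\leq 1+t^2/p\leq\exp(t\epsilon/2).
\end{equation*}
By independence, $\ex[\exp(\pm t\Delta(P))]\leq\exp(t\epsilon|P|/2)$. Markov's
inequality now bounds each of the two tails by
$\exp(-t\epsilon B/2)=\exp(-\epsilon^2pB/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i\in I$. List the distinct non-empty projections on $F_i$ as
$P_1,P_2,\ldots$, and let $a_j\pi_i$ be the least value of $|\delta_{G_i}(S)|$
over the cuts $S$ with projection $P_j$. Order the list so that
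$a_1\leq a_2\leq\cdots$. By $\pi$-connectivity, $a_j\geq 1$. The first $j$
projections all come from cuts of size at most $a_j\pi_i$ in $G_i$, so
Theorem~\ref{thm:count} gives $j\leq n^{2a_j}$.

Apply Lemma~\ref{lma:tail} to $P_j$ with
$p=K\alpha\ln n/(2^{i+1}\epsilon^2)$ and $B=2^{i-1}a_j/\alpha$. Then
$\epsilon^2pB/4=(K/16)\,a_j\ln n$, and hence
\begin{equation*}
\pr\left[|\Delta(P_j)|>\frac{\epsilon}{2}
\left(|P_j|+\frac{2^{i-1}a_j}{\alpha}\right)\right]
\leq 2n^{-(K/16-4)a_j}\,n^{-4a_j}
\leq\frac{2n^{4-K/16}}{j^2}.
\end{equation*}
Since $\sum_j j^{-2}<2$, the probability that this event occurs for some
$i\in I$ and some $j$ is at most $4|I|\,n^{4-K/16}$.

Suppose that none of these events occurs, and let $S$ be any cut. For each
$i\in I$, either $\delta_{F_i}(S)$ is empty, or it equals some $P_j$ in the
list for $F_i$, in which case $a_j\leq|\delta_{G_i}(S)|/\pi_i$. As the classes
partition the edges of $G_M$,
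\begin{equation*}
\big|\Delta(\delta_{G_M}(S))\big|
\leq\sum_{i\in I}\big|\Delta(\delta_{F_i}(S))\big|
\leq\frac{\epsilon}{2}\sum_{i\in I}
\left(|\delta_{F_i}(S)|+\frac{2^{i-1}}{\alpha\pi_i}|\delta_{G_i}(S)|\right)
\leq\epsilon\,|\delta_{G_M}(S)|,
\end{equation*}
where the last step is $\alpha$-overlap. So $G_\epsilon\in(1\pm\epsilon)G$.
Finally, the expected number of copies kept is $\sum_{e\in E}w_ep_e$, which
gives the size bound.
\end{proof}

\section{Sampling using Standard Connectivities}
\label{sec:standard}

The certificate in~\cite{HP10} for this scheme is built from
Nagamochi--Ibaraki forests. It is enough to cap the large weights and drop the
very small ones, a standard device for handling a wide range of weights.

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Set $\lambda_e=k_e$, $\pi_i=2^{i-1}$ and $\alpha=2+2\lg n$. Let $G_i$ have
$\min(w_e,2^i)$ copies of each edge $e$ with $w_e\geq 2^{i+1}/n^2$, and no
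copies of the other edges.

To check $\pi$-connectivity, take a cut that separates the endpoints of an edge
in $F_i$. Its weight in $G$ is at least $2^i$. If it contains an edge of weight
at least $2^i$, then that edge alone has $2^i$ copies in $G_i$. Otherwise none
of its edges is capped, and the at most $n^2/4$ edges dropped from it have
total weight at most $2^{i-1}$. In both cases at least $\pi_i$ edges of $G_i$
cross the cut.

To check $\alpha$-overlap, count the copies of one edge $e$ in all the $G_i$.
The indices with $2^i\leq w_e$ contribute fewer than $2w_e$ copies together.
There are at most $2\lg n$ indices with $w_e<2^i\leq n^2w_e/2$, and each
contributes $w_e$ copies. Larger indices contribute none. The total is at most
$\alpha w_e$, as required.

Now apply Theorem~\ref{thm:main} with $K=\rho\epsilon^2/(\alpha\ln n)\geq 112$.
Since $|I|\leq|E|\leq n^2$, the failure probability is at most $4/n$.

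The expected size is at most $\rho\sum_e w_e/k_e$, and we bound this sum as
in~\cite{BK96, HP10}. While edges remain, choose a connected component that has
an edge, and delete the edges of a minimum cut of that component. If this cut
has weight $c$, then each of its edges has $k_e\geq c$ in $G$, so together they
contribute at most $1$ to the sum. Each round increases the number of
components, so there are at most $n-1$ rounds.
\end{proof}

\end{document}
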